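\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\supp}{\operatorname{supp}}

\title{On the two types of generalized Gowers norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Hatami proved that a pair of weighted hypergraphs which defines a
semi-norm is isomorphic to its conjugate and has one of two types,
modelled on the $L_p$ norms and on the Gowers norms respectively. We
give a short, self-contained proof of this theorem. Averaging over
functions with independent random values turns the semi-norm into a
product of moments of one random variable. The two types can then be
read off from the triangle inequality for random variables with two
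values.
\end{abstract}

\noindent{\sc Keywords:} Gowers norms, graph norms, hypergraph pairs,
moments.

\section{Introduction}

Take a bounded measurable $f:[0,1]^2\to\mathbb{C}$. The two expressions
\[
\left(\int |f(x,y)|^p\right)^{1/p},\qquad
\left(\int f(x,y)\overline{f(x,y')}\,\overline{f(x',y)}f(x',y')\right)^{1/4}
\]
are its $L_p$ norm and its Gowers $U_2$ norm (see~\cite{Gowers}). The
first ignores the phase of $f$ and allows any real exponent $p\ge1$.
The second depends on the phase, and each of its factors has exponent
one. Hatami~\cite{Hatami} studied all expressions obtained by
integrating a product of nonnegative powers of $f$ and $\overline f$
over the edges of a $k$-partite hypergraph. His structure theorem,
stated below as Theorem~\ref{thm:main}, shows that the triangle
inequality permits only these two patterns of exponents.

The proof in~\cite{Hatami} rests on two H\"older type inequalities,
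each established by taking tensor powers. It also uses the
Gowers--Cauchy--Schwarz inequality, the construction of a balanced sign
function with small Gowers norm, and a lower bound on hypergraph
densities that comes from the norming property of complete hypergraph
pairs. The proof given here needs none of these. Its only analytic tool
is Minkowski's inequality for finite sums.

The idea is easiest to see in an example. Suppose that
$f\mapsto\|f^2\|_{U_2}^{1/2}$ were a semi-norm. Evaluate it on a large
matrix filled with independent copies of a random variable $X$. In the
limit we obtain $|\E X^2|^{1/2}$, which must then be a semi-norm of
$X$. But if $\varepsilon$ is a uniform random sign, this expression
vanishes at $1+i\varepsilon$ and at $1-i\varepsilon$, and not at their
sum. Lemma~\ref{lem:moments} carries out the same reduction in general.
It discards the hypergraph and keeps only the list of exponents.

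The subject goes back to a question of Lov\'asz on graphs that define
norms, first investigated in~\cite{GraphNorms}. Since then Conlon and
Lee~\cite{CL} have constructed such graphs from reflection groups,
Sidorenko~\cite{Sidorenko} has shown that they are edge-transitive, and
Lee and Sidorenko~\cite{LS} have shown that the real and complex
versions of the question are equivalent. In those results the exponents
are prescribed from the outset. We know of no earlier proof of
Theorem~\ref{thm:main} other than the original one.

Two of our ingredients have precedents. Random test functions appear
in~\cite{Hatami}, both in the proof of the structure theorem and, in
Section~3.2 there, in finding copies of finite dimensional $\ell_s$
spaces once the type is known. Garbe, Hladk\'y and
Lee~\cite[Section~2]{GHL} use matrices with independent, identically
distributed entries to show that the norms given by weakly norming
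graphs are neither uniformly convex nor uniformly smooth. These
arguments are the closest to Lemma~\ref{lem:moments}. What we add is
that the limit can be taken while the exponents are still unknown, using
expectations only, and that it determines them. Secondly, the comparison
of monomials at the end of our proof is Hatami's
argument~\cite[Proposition~2.16]{Hatami}. By postponing it, we need it
only for ordinary polynomials.

\subsection{Notations and Definitions}

We follow the terminology of~\cite{Hatami}. Fix nonempty finite sets
$V_1,\ldots,V_k$ and write $V=V_1\times\dots\times V_k$. A
\emph{hypergraph pair} $H=(\alpha,\beta)$ consists of two functions
$\alpha,\beta:V\to[0,\infty)$, not both identically zero. Its set of
edges, its size and its conjugate are
\[
E:=\supp(\alpha)\cup\supp(\beta),\qquad
|H|:=\sum_{\omega\in E}\bigl(\alpha(\omega)+\beta(\omega)\bigr),\qquad
\overline H:=(\beta,\alpha).
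\]
The notation $H\cong\overline H$ means that there are permutations $h_j$
of $V_j$ such that $h=h_1\times\dots\times h_k$ satisfies
$\alpha=\beta\circ h$ and $\beta=\alpha\circ h$.

Let $\Omega$ be a measure space. We regard a point
$x\in\Omega^{V_1}\times\dots\times\Omega^{V_k}$ as a tuple of maps
$x_j:V_j\to\Omega$, and for $\omega\in V$ we put
$\omega(x):=(x_1(\omega_1),\ldots,x_k(\omega_k))$. Given a measurable
$f:\Omega^k\to\mathbb{C}$, set
\[
f^H(x):=\prod_{\omega\in E}f(\omega(x))^{\alpha(\omega)}\,
\overline{f(\omega(x))^{\beta(\omega)}},\qquad
\|f\|_H:=\left(\int f^H\right)^{1/|H|},
\]
where the integral is taken with respect to the product measure. Powers
are defined by $z^a=|z|^ae^{ia\arg z}$ with $\arg z\in(-\pi,\pi]$, and
$0^0=1$. The position of the branch cut does not matter; see
Remark~\ref{rem:branch}.

\begin{definition}
The pair $H$ is \emph{semi-norming} if, for every measure space
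$\Omega$, the function $\|\cdot\|_H$ is a semi-norm on the space of
those $f$ with $\int|f|^H<\infty$. In particular
$\int f^H=\|f\|_H^{|H|}$ is then a nonnegative real number.
\end{definition}

We shall apply this hypothesis only to finite sets $\Omega$, so all
integrals and expectations below are finite sums.

\section{Structure of semi-norming hypergraph pairs}

Our goal is the following result.

\begin{theorem}[{Hatami~\cite[Theorem~2.1]{Hatami}}]\label{thm:main}
Every semi-norming hypergraph pair $H=(\alpha,\beta)$ satisfies
$H\cong\overline H$ and is of one of two types.
\begin{itemize}
\item {\bf Type I:} For some real $s\ge1$, we have
$\alpha(\omega)=\beta(\omega)=s/2$ for all $\omega\in E$.
\item {\bf Type II:} We have $\{\alpha(\omega),\beta(\omega)\}=\{0,1\}$
for all $\omega\in E$.
\end{itemize}
\end{theorem}

The proof is in Section~\ref{sec:proof}. It relies on one lemma.

\subsection{A semi-norm on random variables}

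\begin{lemma}\label{lem:moments}
Let $H$ be semi-norming and let $S$ be a finite probability space. Then
\[
P(X):=\prod_{\omega\in E}
\E\left[X^{\alpha(\omega)}\,\overline{X^{\beta(\omega)}}\right]
\]
is a nonnegative real number for every $X:S\to\mathbb{C}$, and
$N(X):=P(X)^{1/|H|}$ is a semi-norm on $\mathbb{C}^S$ with $N(1)=1$.
\end{lemma}

\begin{proof}
We first check that $|H|\ge1$. Give $\{0,1\}$ the uniform probability
measure, and let $f:\{0,1\}^k\to\{0,1\}$ be the first coordinate.
Keeping the factor of just one edge shows that $\int f^H$ and
$\int(1-f)^H$ are at most $1/2$. Thus
$1=\|1\|_H\le\|f\|_H+\|1-f\|_H\le2^{1-1/|H|}$, as required.

Now give $\Omega=\{1,\ldots,n\}$ the uniform probability measure. Choose
a random map $\xi:\Omega^k\to S$ by drawing its values independently
from $S$. For each $\xi$, the function $X\mapsto\|X\circ\xi\|_H$ is a
semi-norm. Since $|H|\ge1$, Minkowski's inequality shows that so is
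\[
N_n(X):=\left(\E_\xi\|X\circ\xi\|_H^{|H|}\right)^{1/|H|}
=\left(\int\E_\xi\left[(X\circ\xi)^H(x)\right]dx\right)^{1/|H|}.
\]
If $x_1,\ldots,x_k$ are all injective, then the points $\omega(x)$,
$\omega\in E$, are distinct. The values of $\xi$ at these points are
independent, so the last integrand equals $P(X)$. The remaining $x$ have
measure at most $\frac1n\sum_j\binom{|V_j|}{2}$, and the integrand is
bounded in absolute value by $\max|X|^{|H|}$. Hence
$N_n(X)^{|H|}\to P(X)$ as $n\to\infty$. It follows that $P(X)\ge0$ and
that $N$, being a pointwise limit of semi-norms, is a semi-norm. Clearly
$N(1)=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We apply Lemma~\ref{lem:moments} to spaces $S$ with two points.

\medskip\noindent
{\bf If $\alpha=\beta$, then $H$ is of Type I.}
Put $a_\omega:=2\alpha(\omega)$, so that
$P(X)=\prod_{\omega\in E}\E|X|^{a_\omega}$. Let $s:=|H|/|E|$ be the
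average of the $a_\omega$ over $E$. If $B$ is the indicator of an event
of probability $p\in(0,1)$, then $N(B)=p^{1/s}$. For $p=1/2$ we obtain
$1\le N(B)+N(1-B)=2^{1-1/s}$, and so $s\ge1$.

For arbitrary $p$, the variable $Y:=1+p^{-1/s}B$ has $N(Y)\le2$ by the
triangle inequality. Every factor of $P(Y)$ is at least $1$, so for each
$\omega\in E$,
\[
p^{1-a_\omega/s}\le\E\left[Y^{a_\omega}\right]\le P(Y)\le2^{|H|}.
\]
Letting $p\to0$ gives $a_\omega\le s$. No $a_\omega$ exceeds the
average, and therefore they all equal $s$.

\medskip\noindent
{\bf If $\alpha\ne\beta$, then $H$ is of Type II.}
Put $d_\omega:=|\alpha(\omega)-\beta(\omega)|$. Let $\varepsilon$ be
uniform on $\{-1,1\}$, and for $|\theta|<\pi$ let
$X_\theta:=e^{i\theta\varepsilon}=\cos\theta+i\varepsilon\sin\theta$.
Then
\[
P(X_\theta)=\prod_{\omega\in E}\cos(d_\omega\theta).
\]
The constant $\cos\theta$ is the average of $X_\theta$ and
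$X_{-\theta}$, and $N(X_\theta)=N(X_{-\theta})$. Thus
$|\cos\theta|\le N(X_\theta)$, that is,
\begin{equation}\label{eq:cos}
|\cos\theta|^{|H|}\le\prod_{\omega\in E}\cos(d_\omega\theta).
\end{equation}
Letting $\theta\to\pi$ gives $|\cos(d_\omega\pi)|=1$ for every $\omega$,
so each $d_\omega$ is an integer. If some $d_\omega$ were at least $2$,
then at $\theta=\pi/(2d_\omega)$ the right side of~\eqref{eq:cos} would
vanish and the left side would not. Hence every $d_\omega$ is $0$ or
$1$, and
\[
P(X_\theta)=(\cos\theta)^r,\qquad\text{where }
r:=\sum_{\omega\in E}d_\omega\ge1 .
\]
In particular $N(i\varepsilon)=N(X_{\pi/2})=0$. Adding a vector of
semi-norm zero does not change a semi-norm, so
$N(X_\theta)=|\cos\theta|$. Comparing the two formulas at $\theta=\pi/3$
gives $r=|H|$. Since $d_\omega\le\alpha(\omega)+\beta(\omega)$ for each
$\omega\in E$, all these inequalities must be equalities. Thus on every
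edge one of $\alpha(\omega),\beta(\omega)$ is zero, and the other, being
positive and equal to $d_\omega$, is $1$.

\medskip\noindent
{\bf In both cases $H\cong\overline H$.}
For Type~I we have $H=\overline H$, so assume that $H$ is of Type~II.
Let $\Omega$ be the disjoint union of the $V_j$ with the counting
measure, so that $E\subseteq\Omega^k$. Let $f(\omega)=z_\omega$ be a
complex variable for each $\omega\in E$, and let $f=0$ elsewhere. The
term $f^H(x)$ is zero unless $\omega(x)\in E$ for all $\omega\in E$, in
which case it is the monomial
\[
\prod_{\omega\in\supp(\alpha)}z_{\omega(x)}
\prod_{\omega\in\supp(\beta)}\overline{z_{\omega(x)}}.
\]
No cancellation can occur among these monomials. Taking the $x_j$ to be
the inclusion maps, we see that the polynomial $\int f^H$ contains
$M:=\prod_{\supp(\alpha)}z_\omega\prod_{\supp(\beta)}\overline{z_\omega}$.
A polynomial in the $z_\omega$ and $\overline{z_\omega}$ is determined
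by its values, and this one is real-valued, so it also contains
$\overline M$. Hence $f^H(x)=\overline M$ for some $x$. This says that
$\omega\mapsto\omega(x)$ is a permutation of $E$ that exchanges
$\supp(\alpha)$ and $\supp(\beta)$.

Consequently $x_j$ maps the finite set $W_j:=\{\omega_j:\omega\in E\}$
onto itself. Let $h_j$ be the permutation of $V_j$ that agrees with
$x_j$ on $W_j$ and fixes the other points. Then
$h_1\times\dots\times h_k$ exchanges $\supp(\alpha)$ and $\supp(\beta)$,
and therefore preserves $V\setminus E$. This proves $H\cong\overline H$.
\qed

\begin{remark}
The theorem identifies the semi-norm of Lemma~\ref{lem:moments}: it is
$(\E|X|^s)^{1/s}$ for Type~I and $|\E X|$ for Type~II.
\end{remark}

\begin{remark}\label{rem:branch}
Suppose that $\arg$ takes its values in some other half-open interval of
length $2\pi$ containing $0$, and let $c$ be the midpoint of that
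interval. Then for $|\theta|<\pi$,
\[
N(X_\theta)^{|H|}=\left|P(e^{ic}X_\theta)\right|
=\prod_{\omega\in E}|\cos(d_\omega\theta)|,
\]
and the proof goes through with absolute values around the cosines.
\end{remark}

\end{document}
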